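\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\title{K\"ahler groups and Morse theory for maps to complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Llosa Isenrich's Lefschetz theorem for holomorphic maps with isolated singularities onto complex tori. The original proof is an induction along a filtration of the torus by subtori, and it rests on the topology of Milnor fibres. We replace it by an index estimate for one exhaustion function. No filtration is needed, so the theorem holds for every complex torus.

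We then give an elementary proof of his main application: for $2\leq m\leq r-1$, a direct product of $r$ surface groups contains an irreducible full subdirect product which is K\"ahler and of type $\mathcal{F}_m$, but not of type $\mathcal{F}_{m+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Fundamental groups of compact K\"ahler manifolds are called \textit{K\"ahler groups}. Delzant and Gromov \cite{DG} asked which subgroups of direct products of surface groups belong to this class. The question is closely tied to finiteness properties, where a group is of \textit{type $\mathcal{F}_m$} if it has a classifying space with finite $m$-skeleton. In a product of $r\geq 3$ surface groups, Dimca, Papadima and Suciu \cite{DPS} found K\"ahler subgroups of type $\mathcal{F}_{r-1}$ and not $\mathcal{F}_r$, using fibres of maps onto an elliptic curve. Llosa Isenrich \cite{Llo} obtained the lower finiteness types from maps onto tori of higher dimension.

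A holomorphic map between compact complex manifolds has \textit{isolated singularities} if each of its fibres contains only finitely many critical points. The construction in \cite{Llo} is based on a Lefschetz theorem for such maps, which we prove in the following stronger form.

\begin{theorem}\label{thmMain}
Let $h:X\to Y$ be a surjective holomorphic map with isolated singularities from a compact connected complex manifold of dimension $n+k$ to a complex torus of dimension $k\geq 1$. Assume that $n\geq 2$, and let $H$ be the fibre over a regular value.

Then $H$ is connected if and only if $h_*:\pi_1(X)\to\pi_1(Y)$ is surjective. In this case the sequence
\[
1\to \pi_1(H)\to \pi_1(X)\stackrel{h_*}{\longrightarrow}\pi_1(Y)=\ZZ^{2k}\to 1
\]
is exact, and $\pi_i(X,H)=0$ for $2\leq i\leq n$.
\end{theorem}

In \cite[Theorem 1.1]{Llo} one assumes in addition that $Y$ has a filtration by subtori of all dimensions, and that the maps from $X$ to the corresponding quotient tori have isolated singularities. The more general form of that result, \cite[Theorem 2.7]{Llo}, is Corollary \ref{corFibrelong} below. To our recollection, the statement without a filtration was conjectured in Llosa Isenrich's thesis. We know of no earlier proof of it.

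A subgroup of a direct product is \textit{full} if it meets every factor non-trivially, and \textit{subdirect} if it projects onto every factor. A group is \textit{irreducible} if none of its finite index subgroups is a direct product of two non-trivial groups. We also reprove the main application of the Lefschetz theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Llo}}]\label{thmExamples}
Given integers $1\leq k\leq r-2$ and $g_1,\dots,g_r\geq 2$, one can find an elliptic curve $E$, closed Riemann surfaces $S_i$ of genus $g_i$, and a surjective holomorphic map $h:S_1\times\dots\times S_r\to E^{\times k}$ whose smooth generic fibre $H$ satisfies:
\begin{enumerate}
\item $H$ is a connected projective manifold;
\item inclusion identifies $\pi_1(H)$ with $\ker(h_*)$, and this is an irreducible full subdirect product in $\pi_1(S_1)\times\dots\times\pi_1(S_r)$;
\item $\pi_1(H)$ is of type $\mathcal{F}_{r-k}$ and not of type $\mathcal{F}_{r-k+1}$;
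\item if $\iota:W\hookrightarrow R_1\times\dots\times R_r$ is a compact connected complex submanifold of a product of $r$ closed Riemann surfaces, of any genera, and $\iota_*(\pi_1(W))\cong\pi_1(H)$, then $\dim_\CC W\leq r-k$.
\end{enumerate}
Taking $k=r-m$ gives irreducible full subdirect K\"ahler subgroups of type $\mathcal{F}_m$ and not $\mathcal{F}_{m+1}$ for all $2\leq m\leq r-1$.
\end{theorem}

The proof of the Lefschetz theorem in \cite{Llo} descends the filtration one step at a time. Each step invokes the case of a one-dimensional target \cite[Theorem C]{DPS}, in the form given by Bridson and Llosa Isenrich \cite{BL}. That case in turn depends on vanishing cycles of isolated singularities; see also \cite{NP}, and \cite[Section 3]{LP} for a survey. For Theorem \ref{thmExamples} one must then check the hypotheses for all $k$ quotient maps, prove connectedness of their fibres by a second induction, and apply the structure theory of subdirect products from \cite{Koc} and \cite{BHMS}.

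Our proof uses none of these results. We lift $h$ to a proper map $\hh:\hX\to\CC^k$ on a covering space of $X$ and consider the function
\[
\rho=|\hh|^2-\eps\psi ,
\]
where $\psi$ is strictly plurisubharmonic in the fibre directions at the critical points of $h$. A short computation shows that, for small $\eps$, all critical points of $\rho$ other than its minima have index greater than $n$. Theorem \ref{thmMain} then follows from a lemma in Milnor's book \cite{Mil}. Theorem \ref{thmExamples} needs in addition only textbook facts on surface groups and homology.

Several of the ideas have a history. The closest precedent is \cite[Remark 4.7]{DPS}, where $|\hh|^2$ is used as a Morse function in the case that $k=1$ and $h$ has non-degenerate critical points. Bounding an index by the Levi form goes back to Andreotti--Frankel \cite{AF} and Bott \cite{Bot}, and our choice of test subspace is modelled on the version of Bott's argument for positive vector bundles (see \cite{Gri}). Related Lefschetz theorems are due to Simpson \cite{Sim}, for holomorphic one-forms, and to Shimada \cite{Shi}, for fundamental groups of algebraic fibre spaces. The examples in Theorem \ref{thmExamples} are those of \cite{Llo}. Our contribution is the perturbation $\eps\psi$ and the resulting estimate, which treat all dimensions $k$ and all isolated singularities at once. The constraints on K\"ahler groups in \cite[Sections 6--9]{Llo} are independent of the construction, and we do not discuss them.

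\begin{notation*}
A pair $(M,A)$ is \textit{$n$-connected} if every map $(D^i,\partial D^i)\to(M,A)$ with $0\leq i\leq n$ is homotopic, relative to $\partial D^i$, to a map into $A$. The \textit{index} of a critical point, degenerate or not, is the largest dimension of a real subspace on which the Hessian is negative definite.
\end{notation*}

\subsection*{Structure:}
Section \ref{secMethod} contains the proof of Theorem \ref{thmMain} and of its fibrelong version. In Section \ref{secExamples} we apply it to products of Riemann surfaces. Section \ref{secFiniteness} establishes the group-theoretic properties of the examples and completes the proof of Theorem \ref{thmExamples}.

\section{The construction method}\label{secMethod}

Let $h:X\to Y$ and $H$ be as in Theorem \ref{thmMain}. After a translation, $H=h^{-1}(0)$. Let $q:\CC^k\to Y$ be the universal covering homomorphism, and put
\[
\hX=\{(x,w)\in X\times\CC^k\mid h(x)=q(w)\},\qquad \hh(x,w)=w .
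\]
The projection $\hX\to X$ is a covering, and $\hh$ is proper and holomorphic. We identify $H$ with $\hh^{-1}(0)$. The aim of this section is to prove:

\begin{theorem}\label{thmConn}
The pair $(\hX,H)$ is $n$-connected.
\end{theorem}

\subsection{Morse theory and the Levi form}

We quote one result from Morse theory.

\begin{lemma}[{\cite[Lemma 22.5]{Mil}}]\label{lemMilnor}
Let $M$ be a smooth manifold and let $\rho:M\to\RR$ be a smooth function with minimum $0$ and compact sublevel sets. If $M_0=\rho^{-1}(0)$ is a manifold and every critical point in $M\setminus M_0$ has index at least $n+1$, then $(M,M_0)$ is $n$-connected.
\end{lemma}

The critical points are allowed to be degenerate. Indeed, on a compact set a lower bound for the indices persists when $\rho$ is replaced by a $C^2$-close Morse function, to which the usual cell attachment theorem applies.

For a smooth real function $u$ on a complex manifold and a tangent vector $v$, we write in holomorphic coordinates
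\[
\partial u(v)=\sum_a\frac{\partial u}{\partial z_a}v_a,\qquad
Lu(v)=\sum_{a,b}\frac{\partial^2u}{\partial z_a\partial\overline{z}_b}v_a\overline{v}_b .
\]
Both expressions are compatible with pull-back by holomorphic maps. The Hermitian form $Lu$ is the \textit{Levi form} of $u$. The next lemma is classical.

\begin{lemma}\label{lemLevi}
If $x$ is a critical point of $u$ and $Lu$ is negative definite on a complex subspace $V$ of the tangent space at $x$, then $x$ has index at least $\dim_\CC V$.
\end{lemma}

\begin{proof}
The Hessian $Q$ of $u$ at $x$ satisfies $Q(v)+Q(iv)=4Lu(v)$. Split $V$ over $\RR$ as $N\oplus P$, with $Q$ negative definite on $N$ and non-negative on $P$. The identity shows that $P\cap iP=0$. Hence $\dim_\RR P\leq\dim_\CC V$, and so $\dim_\RR N\geq\dim_\CC V$.
\end{proof}

\subsection{A function adapted to the critical locus}

Fix a Hermitian metric on $X$. Since the tangent bundle of $Y$ is trivial, we may view $dh$ as taking values in $\CC^k$. The hypothesis on the singularities enters only through the following lemma, whose proof is a standard patching over the base.

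\begin{lemma}\label{lemPsi}
There are a smooth function $\psi:X\to\RR$, vanishing on the preimage of a neighbourhood of $0\in Y$, and a constant $\eta>0$ with the following property. If $V\subset T_xX$ is a complex subspace of dimension $n+1$ such that $|dh(v)|\leq\eta$ for all unit vectors $v\in V$, then $L\psi(v)\geq\eta$ for all unit vectors $v\in V$.
\end{lemma}

\begin{proof}
Let $C\subset X$ be the critical locus, which is compact. For $y\in h(C)$ the set $C\cap h^{-1}(y)$ is finite. So there is a smooth function $\psi_y$ on $X$ which equals $\sum_a|z_a|^2$ in a chart around each point of this set. By compactness of $C$, the point $y$ has a neighbourhood $U_y$ such that $L\psi_y$ is positive definite at every point of $C\cap h^{-1}(U_y)$. Choose finitely many smooth functions $\chi_j\geq0$ on $Y$, with $\chi_j$ supported in a set $U_{y_j}\setminus\{0\}$, whose sum is positive on the compact set $h(C)\subset Y\setminus\{0\}$. Define
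\[
\psi=\sum_j(\chi_j\circ h)\,\psi_{y_j}.
\]
Let $x\in C$ and $0\neq v\in\ker dh_x$. Both $\partial(\chi_j\circ h)$ and $L(\chi_j\circ h)$ vanish on $v$, so the product rule gives
\begin{equation}\label{eqPos}
L\psi(v)=\sum_j\chi_j(h(x))\,L\psi_{y_j}(v)>0 .
\end{equation}

Now let $V$ range over the compact Grassmann bundle of complex $(n+1)$-planes in $TX$. Let $a(V)$ be the maximum of $|dh(v)|$ and $b(V)$ the minimum of $L\psi(v)$ over the unit vectors $v\in V$. Both functions are continuous. If $a(V)=0$, then $\ker dh_x$ has dimension greater than $n$, so $x\in C$, and $b(V)>0$ by \eqref{eqPos}. Thus $\max(a,b)$ is everywhere positive, and any $\eta>0$ smaller than its minimum has the required property.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{thmConn}]
Pull back the metric and the function $\psi$ to $\hX$. Then $\psi$ and $\partial\psi$ are bounded, and Lemma \ref{lemPsi} holds on $\hX$ with $\hh$ in place of $h$. Choose $\delta>0$ such that, on the set $\{|\hh|\leq\delta\}$, the function $\psi$ vanishes and $\hh$ is a submersion. Choose $A>0$ with $|\partial\psi(v)|\leq A\delta$ for all unit vectors $v$. Finally, choose $\eps>0$ so small that
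\[
\eps\sup|\psi|<\delta^2,\qquad A\eps\leq\eta,\qquad A^2\eps<\eta ,
\]
and put $\rho=|\hh|^2-\eps\psi$. This function is non-negative, its zero set is $H$, and its sublevel sets are compact.

Let $x\notin H$ be a critical point of $\rho$. Then $|\hh(x)|>\delta$, because $\rho=|\hh|^2$ has no critical points in $\{0<|\hh|\leq\delta\}$. The subspace
\[
\{v\in T_x\hX\mid d\hh(v)\in\CC\cdot\hh(x)\}
\]
has complex codimension at most $k-1$, so it contains a complex subspace $V$ of dimension $n+1$. For a unit vector $v\in V$, the equation $\partial\rho(v)=0$ reads $\langle d\hh(v),\hh(x)\rangle=\eps\,\partial\psi(v)$, with the standard Hermitian product on $\CC^k$. As $d\hh(v)$ is a multiple of $\hh(x)$, we obtain
\[
|d\hh(v)|=\frac{\eps\,|\partial\psi(v)|}{|\hh(x)|}\leq A\eps\leq\eta .
\]
Lemma \ref{lemPsi} therefore applies to $V$, and for all unit vectors $v\in V$,
\[
L\rho(v)=|d\hh(v)|^2-\eps\,L\psi(v)\leq A^2\eps^2-\eta\eps<0 .
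\]
By Lemma \ref{lemLevi}, $x$ has index at least $n+1$. Lemma \ref{lemMilnor} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
As $n\geq2$, Theorem \ref{thmConn} shows that $H\hookrightarrow\hX$ induces a bijection on components and isomorphisms on fundamental groups. By covering space theory, $\hX$ is connected if and only if $h_*$ is surjective. In that case $\pi_1(\hX)=\ker(h_*)$, and $\pi_i(X,H)\cong\pi_i(\hX,H)$ for $i\geq2$. All assertions follow.
\end{proof}

\subsection{Fibrelong isolated singularities}

Following \cite{BL}, we say that $h$ has \textit{fibrelong isolated singularities} if $h=f\circ g$, where $g:X\to Z$ is a holomorphic submersion with connected fibres onto a compact complex manifold, and $f$ is a surjective holomorphic map with isolated singularities. The next corollary contains \cite[Theorem 2.7]{Llo}. The assumptions made there on the asphericity of the fibres of the submersions and on $\pi_2$ are not needed.

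\begin{corollary}\label{corFibrelong}
Let $h:X\to Y$ be a holomorphic map from a compact connected complex manifold to a complex torus with subtori $0=Y^0\subset\dots\subset Y^k=Y$, where $\dim_\CC Y^l=l$. Suppose that for $1\leq l\leq k$ the induced map $h_l:X\to Y/Y^{k-l}$ has fibrelong isolated singularities, $h_l=f_l\circ g_l$, and that the smooth fibres of $f_l$ are connected and of dimension at least $n\geq2$. Let $y\in Y$ project to a regular value of each $h_l$, and put $\overline{H}_l=h^{-1}(y+Y^{k-l})$.

Then for $0\leq l\leq k$ the sequence
\[
1\to\pi_1(\overline{H}_k)\to\pi_1(\overline{H}_l)\stackrel{h_*}{\longrightarrow}\pi_1(y+Y^{k-l})\cong\ZZ^{2(k-l)}\to1
\]
is exact, and $\pi_i(\overline{H}_l)\cong\pi_i(X)$ for $2\leq i\leq n-1$.
\end{corollary}

\begin{proof}
Fix $l\geq1$, and let $Z_l$ be the target of $g_l$. Then $\overline{H}_l=g_l^{-1}(H_l)$ for a smooth fibre $H_l$ of $f_l$, so $\overline{H}_l$ is connected. Pull back $X$ and $Z_l$ to the universal cover of $Y/Y^{k-l}$. By Ehresmann's theorem this gives a fibre bundle $\hX_l\to\widehat{Z}_l$. The pair $(\widehat{Z}_l,H_l)$ is $n$-connected by Theorem \ref{thmConn}. Lifting homotopies, we see that $(\hX_l,\overline{H}_l)$ is $n$-connected too. Hence $h_{l*}$ is surjective, $\pi_1(\overline{H}_l)=\ker(h_{l*})$, and $\pi_i(\overline{H}_l)\cong\pi_i(X)$ for $2\leq i\leq n-1$.

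Thus $h_*=h_{k*}$ is surjective, and $\pi_1(\overline{H}_l)=h_*^{-1}(\pi_1(Y^{k-l}))$ for all $l$, the case $l=0$ being trivial. This gives the exact sequences.
\end{proof}

\begin{remark}
In \cite[Addendum 2.8]{Llo} only the restrictions $h_l|_{\overline{H}_{l-1}}$, which map onto translates of elliptic curves, are assumed to factor as above. The first paragraph of the proof applies to each of them. Taking $l=1,\dots,k$ in turn yields the same statements about $h_{l*}$ and $\pi_i(\overline{H}_l)$, and hence the same conclusion.
\end{remark}

\section{Examples from maps onto powers of an elliptic curve}\label{secExamples}

From now on $k$, $r$ and $g_1,\dots,g_r$ are as in Theorem \ref{thmExamples}, and $n=r-k\geq2$. We recall the maps used in \cite[Section 3]{Llo}.

Let $E=\CC/\Lambda$ be an elliptic curve, and let $\alpha_i:S_i\to E$ be a double cover branched over $2g_i-2$ points, so that $S_i$ has genus $g_i$. Being ramified and of degree two, $\alpha_i$ does not factor through a non-trivial unramified cover of $E$. It therefore maps $\G_i=\pi_1(S_i)$ onto $\Lambda$.

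Let $v_1,\dots,v_k$ be the standard basis of $\ZZ^k$, and let $v_{k+1}$ be its sum. Choose $v_{k+2},\dots,v_r\in\ZZ^k$ successively, each outside the finitely many hyperplanes spanned by $k-1$ of its predecessors. Then any $k$ of the $v_i$ are linearly independent, and any $r-1$ of them generate $\ZZ^k$. Define the surjective holomorphic map
\[
h:X=S_1\times\dots\times S_r\to E^{\times k},\qquad h(z_1,\dots,z_r)=\sum_{i=1}^r v_i\cdot\alpha_i(z_i).
\]

Write $\G=\G_1\times\dots\times\G_r$, with projections $p_i:\G\to\G_i$, and $\G_I=\prod_{i\in I}\G_i$. The induced homomorphism $\phi=h_*:\G\to\ZZ^k\otimes\Lambda\cong\ZZ^{2k}$ maps $\G_I$ onto $\langle v_i\mid i\in I\rangle\otimes\Lambda$. Consequently
\begin{equation}\label{eqRank}
\operatorname{rank}\phi(\G_I)=2\min(|I|,k),\qquad\text{and}\qquad \phi(\G_I)=\ZZ^k\otimes\Lambda\ \text{ if }|I|\geq r-1 .
\end{equation}
We put $K=\ker(\phi)$ and $N_i=K\cap\G_i=\ker(\alpha_{i*})$.

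\begin{lemma}\label{lemFibre}
Let $H$ be the fibre of $h$ over a regular value. Then $H$ is a connected projective manifold with $\pi_1(H)=K$. The group $K\leq\G$ is a full subdirect product of type $\mathcal{F}_n$.
\end{lemma}

\begin{proof}
For $z\in X$ let $I$ be the set of indices $i$ such that $\alpha_i$ is unramified at $z_i$. The image of $dh_z$ is spanned by the $v_i$ with $i\in I$, so $|I|<k$ if $z$ is critical. Given such an $I$, there are finitely many possibilities for the coordinates $z_i$ with $i\notin I$. These and $h(z)$ determine $\sum_{i\in I}v_i\cdot\alpha_i(z_i)$. As the $v_i$ with $i\in I$ are linearly independent, only finitely many possibilities remain for the other coordinates. So $h$ has isolated singularities.

By \eqref{eqRank}, $\phi$ is surjective. Theorem \ref{thmMain} now shows that the projective manifold $H$ is connected, that $\pi_1(H)=K$, and that $\pi_i(H)\cong\pi_i(X)=0$ for $2\leq i\leq n-1$. We thus obtain a classifying space for $K$ from the finite complex $H$ by attaching cells of dimension at least $n+1$. Hence $K$ is of type $\mathcal{F}_n$.

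Each $N_i$ is non-trivial because $\G_i$ is not abelian, so $K$ is full. The second part of \eqref{eqRank} shows that $p_i(K)=\G_i$.
\end{proof}

\section{Irreducibility and finiteness properties}\label{secFiniteness}

It remains to prove three statements about $K$. Two of them use the following well-known property of surface groups, in the manner customary for subdirect products (compare \cite{BHMS}).

\begin{lemma}\label{lemCommute}
Let $G$ be a non-abelian subgroup of the fundamental group of a closed Riemann surface. If two normal subgroups of $G$ centralise each other, then one of them is trivial.
\end{lemma}

\begin{proof}
The surface has genus at least two, so $G$ is torsion-free and its non-trivial elements have cyclic centralisers. If both subgroups were non-trivial, each would be infinite cyclic, and its centraliser would be cyclic of index at most two in $G$. But a torsion-free virtually cyclic group is cyclic.
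\end{proof}

In particular, the groups $N_i$ are not abelian.

\begin{lemma}\label{lemIrred}
The group $K$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $A\times B$ has finite index in $K$, with $A$ and $B$ non-trivial. For each $i$, Lemma \ref{lemCommute} applied to the finite index subgroup $p_i(A\times B)\leq\G_i$ shows that $p_i(A)$ or $p_i(B)$ is trivial. So $A\leq\G_I$ and $B\leq\G_J$ for a partition of $\{1,\dots,r\}$ into non-empty sets $I$ and $J$.

The homomorphism $(\gamma_I,\gamma_J)\mapsto\phi(\gamma_I)$ maps $K$ onto $\phi(\G_I)\cap\phi(\G_J)$ and kills $A\times B$. This intersection is therefore finite. However, by \eqref{eqRank} the ranks of $\phi(\G_I)$ and $\phi(\G_J)$ add up to more than $2k$, which is a contradiction.
\end{proof}

The next proof adapts the argument for \cite[Theorem B]{DPS}.

\begin{lemma}\label{lemNotF}
The group $K$ is not of type $\mathcal{F}_{n+1}$.
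\end{lemma}

\begin{proof}
By \eqref{eqRank}, the image of the last $k-1$ factors $\G_{n+2},\dots,\G_r$ under $\phi$ has rank less than $2k$. So there is an epimorphism $\theta:\G\to\ZZ$ which factors through $\phi$ and kills these factors. Let $\gamma\in\G$ act on the field $\FF=\QQ(t)$ as multiplication by $t^{\theta(\gamma)}$.

Since $S_i$ has negative Euler characteristic, $H_1(S_i;\FF)\neq0$ for all $i$. For $i\geq n+2$ the action of $\G_i$ is trivial, so $H_0(S_i;\FF)\neq0$. The K\"unneth formula gives $H_{n+1}(\G;\FF)\neq0$. By Shapiro's lemma and exactness of localisation,
\[
H_{n+1}(\G;\FF)\cong H_{n+1}(\ker(\theta);\QQ)\otimes_{\QQ[t^{\pm1}]}\FF .
\]
Hence $H_{n+1}(\ker(\theta);\QQ)$ is not a torsion module over $\QQ[t^{\pm1}]$, so it has infinite dimension over $\QQ$.

If $K$ were of type $\mathcal{F}_{n+1}$, then $H_j(K;\QQ)$ would be finite-dimensional for $j\leq n+1$. The Hochschild--Serre spectral sequence of $1\to K\to\ker(\theta)\to\ZZ^{2k-1}\to1$ would give the same for $\ker(\theta)$, a contradiction.
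\end{proof}

\begin{lemma}\label{lemDim}
Let $R=R_1\times\dots\times R_r$ be a product of closed Riemann surfaces, and let $\iota:W\hookrightarrow R$ be a compact connected complex submanifold with $\iota_*(\pi_1(W))\cong K$. Then $\dim_\CC W\leq n$.
\end{lemma}

\begin{proof}
Write $\iota_*=(q_1,\dots,q_r)\circ\sigma$, where $\sigma:\pi_1(W)\to K$ is surjective and $(q_1,\dots,q_r):K\to\prod_l\pi_1(R_l)$ is injective. For each $i$ there is an index $l(i)$ such that $q_{l(i)}(N_i)$ is not abelian. The normal subgroups $N_i$ and $K\cap\ker(p_i)$ of $K$ centralise each other. By Lemma \ref{lemCommute}, applied to $q_{l(i)}(K)$, the map $q_{l(i)}$ kills $K\cap\ker(p_i)$. In particular it kills $N_j$ for $j\neq i$, so $i\mapsto l(i)$ is a permutation.

After reordering the $R_l$, each $R_i$ therefore has genus at least two, and $q_i=\beta_{i*}\circ p_i$ for a continuous map $\beta_i:S_i\to R_i$. The cover $\hX$ of $X$ from Section \ref{secMethod} is a classifying space for $K$, so $\sigma$ is induced by a map $W\to\hX$. As $R$ is aspherical, $\iota$ is homotopic to the composition
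\[
W\longrightarrow\hX\longrightarrow S_1\times\dots\times S_r\xrightarrow{\beta_1\times\dots\times\beta_r}R .
\]

Let $\kappa$ be the class of a product K\"ahler form on $R$, and let $a_i\in H^1(\hX;\CC)$ be the class of the pull-back of $\alpha_i^*dz$. Since $\alpha_i^*(dz\wedge d\overline{z})$ spans $H^2(S_i;\CC)$, the pull-back of $\kappa$ to $\hX$ is a linear combination of the classes $a_i\overline{a}_i$. The form $\sum_i v_i\cdot\alpha_i^*dz=d\hh$ is exact on $\hX$, which gives $k$ independent linear relations among the $a_i$. These classes thus span a space of dimension at most $r-k=n$, and any product of $n+1$ of them vanishes. It follows that $(\iota^*\kappa)^{n+1}=0$. But $\iota^*\kappa$ is a K\"ahler class on the compact manifold $W$, so $\dim_\CC W\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmExamples}]
Take $h$ as in Section \ref{secExamples}. Lemma \ref{lemFibre} gives (1). Together with Lemmas \ref{lemIrred}, \ref{lemNotF} and \ref{lemDim}, it gives (2), (3) and (4), respectively.
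\end{proof}

\end{document}
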